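# Permanent motion of interstitial defects in the Frenkel–Kontorova–Morse chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper the long-time motion of an interstitial is studied analytically in a Frenkel–Kontorova chain with Morse interaction, where simulations have suggested that the defect can travel indefinitely. For a stiff repulsive core we prove that this happens for an open set of initial conditions. The chain carries an exact supersonic interstitial that emits no radiation, and there is a sharp launch threshold. Above the threshold the defect never stops, and its speed tends to that of the exact wave, with an excess inversely proportional to the distance travelled. At the threshold the convergence is exponential, and below it the defect slows down. A kick on one atom of a perfect chain, or of an interstitial at rest, is enough to start the permanent motion. Monotone travelling vacancies, in contrast, are always subsonic.

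## 1. Introduction

The Frenkel–Kontorova (FK) model, a chain of interacting atoms on a periodic substrate, is the simplest setting for the transport of point defects along an atomic row [2]. An interstitial appears in it as a localized compression, and a vacancy as a localized expansion. How far such defects can travel is a basic question for irradiated crystals. In muscovite, for example, bombardment of one edge ejects atoms more than $10^7$ unit cells away [3].

Cuevas, Sánchez-Rey, Eilbeck and Russell [1] simulated the collision of a moving breather with an interstitial in an FK chain with Morse interaction. When the Morse parameter $b$ is large enough and an energy threshold is exceeded, they found a propagating mode whose velocity saturates as the excitation grows. They explained it as a relay of hard-core collisions and concluded that the defect moves forever. A finite simulation cannot settle this point, because a moving lattice defect is resonant with the phonons and generally loses energy to them.

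Kinks that avoid this loss at isolated supersonic speeds were predicted in a continuum approximation by Kosevich and Kovalev [4], and computed for lattices in [5, 6]. Savin [5] and Braun [7] related their speed to that of the acoustic or Toda soliton whose jump matches the substrate period. In simulations of a model of mica, Archilla et al. [8] observed that kinks settle at one speed, independent of the excitation. Such kinks are embedded solitons, for which Yang, Malomed and Kaup [9] proposed a one-sided stability: excess energy is radiated away, while a deficit destroys the wave. Pelinovsky and Yang [10] derived a normal form for this process in a system of partial differential equations, given the existence and linear stability of the soliton.

The rigorous results for lattices concern other situations. Heteroclinic FK waves have been constructed for harmonic coupling and nearly piecewise quadratic substrates [11]. For chains without a substrate, where solitary waves form continuous families, stability is known near the sound speed [12] and near a hard-sphere limit [13]. We know of no proof that a defect in an undriven FK chain travels forever for an open set of initial data.

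In this paper we give such a proof for the model of [1], for every coupling constant and all sufficiently large $b$. We also obtain a sharp threshold, the limiting speed and the law of approach to it. No spectral assumption or numerical input is used. The weighted norms come from the theory of solitary waves [12], and the one-sided mechanism is the one proposed in [9]. The motion we obtain is the hard-core relay described in [1], but it is supersonic and is started by a kick. We make no claim about the lifetime of the slower, breather-driven mode simulated there at $b$ of order one.

## 2. The model

With unit masses and unit period, let $x_n=n+u_n$ be the atomic positions. The Hamiltonian is
$$H=\sum_{n\in\mathbb Z}\Big[\tfrac12\dot u_n^2+V(u_n)+W(1+u_n-u_{n-1})\Big],$$
$$V(u)=\frac{1-\cos2\pi u}{4\pi^2},\qquad W(x)=\frac{C}{2b^2}\big(e^{-b(x-1)}-1\big)^2 .$$
An interstitial has $u_n\to1$ as $n\to-\infty$ and $u_n\to0$ as $n\to+\infty$. A vacancy has these limits interchanged. The sound speed of the chain without substrate is $\sqrt C$.

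To describe hard collisions we put
$$L=2b,\quad \varepsilon=e^{-L},\quad v_0=\sqrt{\frac C2}\,\frac{e^b}{b},\quad q_n=Lu_n,\quad \tau=Lv_0t .$$
The scaled velocities are $p_n=q_n'=\dot u_n/v_0$, and the bond compressions are $\rho_n=q_n-q_{n+1}$. The equations of motion become
$$q_n''=f(\rho_{n-1})-f(\rho_n)-g(q_n),\tag{1}$$
where $f=U'$, $g=G'$ and
$$U(\rho)=\varepsilon(e^{\rho/2}-1)^2,\qquad G(q)=\frac{\varepsilon L^2}{8\pi^2C}\Big(1-\cos\frac{2\pi q}L\Big).$$
The scaled energy is $\mathcal H=H/v_0^2=\sum h_n$, with $h_n=\frac12p_n^2+G(q_n)+U(\rho_{n-1})$. We shall use the bounds
$$|f(\rho)|,\ |f'(\rho)|,\ |f''(\rho)|\le\varepsilon\max(1,e^\rho).\tag{2}$$

Equation (1) has a smooth vector field on bounded sequences. A state of finite energy differs by a square-summable sequence from a configuration at the well bottoms that is constant near $\pm\infty$. The flow is smooth in that affine space and conserves $\mathcal H$. It is global, because $\mathcal H$ bounds the velocities and the compressions. All finite-energy solutions below have $\mathcal H<U(L)$, so atoms never cross. If $q_n(\tau)$ solves (1), so does
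$$L-q_{m-n}(\tau_0-\tau)\qquad(m\in\mathbb Z,\ \tau_0\in\mathbb R).\tag{3}$$

Fix $C>0$ and a weight $\theta>1$, and put
$$\mu=L^{-k},\qquad \eta=\mu^{1/4}.$$
We write $\tilde O(A)$ for a quantity bounded by $L^\kappa A$ for all large $b$, where $\kappa$ is an absolute constant independent of $k$. Only finitely many exponents $\kappa$ occur. The integer $k$ is fixed large compared with all of them, so that $\tilde O(\sqrt\mu)\le\eta$ and $\tilde O(\eta)\le1/L$. Then $b$ is taken large, depending on $C$ and $\theta$. Constants in $O(\cdot)$ depend only on $C$ and $\theta$, while $K$ may also depend on $b$ and on the solution.

A *passage state* $S$ is a bounded state in which atom $0$ is at the top of the barrier, $q_0=L/2$. Its coordinates are $p=p_0$ and $z=(\xi_n,p_n)_{n\ne0}$, where
$$\xi_n=q_n\quad(n\ge1),\qquad \xi_n=q_n-L-2(p-1)\quad(n\le-1).$$
The term $2(p-1)$ accounts for the overshoot of the atoms left behind by a pulse of velocity $p$. We use the norm
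$$\|z\|=\sup_{n\ne0}\theta^n\max(|\xi_n|,L^2|p_n|).$$

Let $\mathcal D$ be the convex set of passage states with
$$|p-1|\le\mu,\qquad\|z\|\le3\mu,\qquad p_n^2\le4\mu\ \text{ and }\ \varepsilon e^{\rho_n}\le4\mu\quad(n\le-1).$$
We call a passage state *admissible* if
$$\mathcal H\le\tfrac12+\mu,\qquad p\ge1-\mu,\qquad\|z\|\le3\mu .$$
Admissible states lie in $\mathcal D$, because $p^2/2\le\mathcal H$ and $\mathcal H-p^2/2\le2\mu$.

## 3. Analytical study

There is an absolute integer $k$ such that, for every $C>0$ and $\theta>1$, the three theorems below hold for all $b\ge b_0(C,\theta)$.

**Theorem 1.** *The chain has an exact travelling interstitial $u_n(t)=\Phi(n-c_*t)$. Its profile satisfies $\Phi(-s)=1-\Phi(s)$ and tends exponentially to $0$ as $s\to+\infty$. Its speed is*
$$c_*=\sqrt{\frac C2}\,\frac{e^b}{b}\,\big(1+O(e^{-b/2})\big).$$

For a general solution, let $t_n$ be the time at which the relay of collisions carries atom $n$ across $u_n=1/2$. We measure the distance from the exact wave by
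$$\Delta_n=\sup_{m\in\mathbb Z}\theta^m\Big(|u_{n+m}(t_n)-\Phi(m)|+|\dot u_{n+m}(t_n)+c_*\Phi'(m)|\Big).$$
Three regimes occur.

**(I)** The interstitial travels forever, $\Delta_n\le K/n$, and for all large $n$ its speed is
$$\frac1{t_{n+1}-t_n}=c_*\Big[1+\big(1+O(1/b)\big)\frac{Ce^{2b}}n\Big].\tag{4}$$

**(II)** The interstitial travels forever, and $\Delta_n\to0$ exponentially.

**(III)** The interstitial slows down: $\dot u_n(t_n)<(1-\mu)v_0$ for some $n$.

**Theorem 2.** *At $t=0$ let $u_0=1/2$ and $\dot u_0=v$. Put $\hat u_n=u_n$ for $n\ge1$ and $\hat u_n=u_n-1$ for $n\le-1$. Fix any data for the atoms $n\ne0$ such that*
$$\sup_{n\neq0}\theta^n\Big(|\hat u_n|+\frac{|\dot u_n|}{v_0}\Big)\le\frac{\mu}{2L^2},\qquad H-\frac{v^2}2\le\frac{\mu v_0^2}3 .$$
*Then there is a threshold $v_c$, with $|v_c/v_0-1|<\mu/3$, with the following property. For $|v/v_0-1|\le\mu/2$, the solution is in regime (I) if $v>v_c$, in regime (II) if $v=v_c$, and in regime (III) if $v<v_c$.*

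In particular, all these data with $\mu/3<v/v_0-1<\mu/2$ are in regime (I). They contain an open set of passage states, in the topology given by the weighted norm together with the $\ell^2$ norm.

**Theorem 3.** *Take any state with $H\le b^2$, with $|u_n|\le2$ for all $n$, and with $|u_n|+|\dot u_n|\le\theta^{b^2-n}$ for $n\ge b^2$. Replace the velocity of atom $0$ by $v$, where*
$$e^{-2b/5}\le|v/v_0-1|\le\mu/2 .$$
*The solution is in regime (I) if $v>v_0$ and in regime (III) if $v<v_0$.*

Theorem 3 applies to the perfect chain and, as checked after its proof, to an interstitial at rest. The proofs follow the defect from one barrier to the next.

### Binary collisions

**Lemma 1.** *Let $|p-1|\le\mu$ and $\varepsilon^{1/2}\le\delta\le\sqrt\mu$. Put*
$$D=L+2\ln p,\quad s=p\tau+\tfrac L2-D,\quad Q_0=D-\ln(1+e^{-s}),\quad Q_1=\ln(1+e^s).$$
*Suppose that on $[0,\tau_1]$, with $\tau_1\le10L$,*
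$$|X_0''+f(X_0-X_1)|\le\delta,\qquad|X_1''-f(X_0-X_1)|\le\delta,$$
*and that $(X_0,X_0',X_1,X_1')$ starts within $\delta$ of $(L/2,p,0,0)$. Then $X_j-Q_j$ and $X_j'-Q_j'$ are $\tilde O(\delta)$ on this interval, for $j=0,1$.*

*Proof.* The pair $(Q_0,Q_1)$ is the two-body Toda collision. With $R=Q_0-Q_1$ it satisfies
$$Q_1''=-Q_0''=\varepsilon e^R=\tfrac14p^2\operatorname{sech}^2(s/2),\qquad Q_0+Q_1=D+s .$$
Its initial data are within $O(\varepsilon^{1/2})$ of $(L/2,p,0,0)$. Since $|(X_0+X_1)''|\le2\delta$, the estimate for the sum follows by integration.

While $\gamma=X_0-X_1-R$ satisfies $|\gamma|\le1$, we have
$$\gamma''+\tfrac12p^2\operatorname{sech}^2(s/2)\,\gamma=O(\delta+\gamma^2).$$
The homogeneous equation has the solutions
$$\tanh(s/2),\qquad s\tanh(s/2)-2,\tag{5}$$
with Wronskian $p$. They and their derivatives are $O(L)$. By variation of constants, the running supremum $M$ of $|\gamma|+|\gamma'|$ satisfies $M=\tilde O(\delta+M^2)$. Continuity gives $M=\tilde O(\delta)$. ∎

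The remaining atoms are controlled by the following estimate.

**Lemma 2.** *Let $w_n>0$, $n\in I\subset\mathbb Z$, be weights whose ratios at adjacent sites are at most $\Theta\ge1$. Let $a_n(\tau)$, $n\in I$, be uniformly bounded on $[0,\tau_1]$ and satisfy*
$$|a_n''|\le\chi\sum_{j\in I,\ |j-n|\le1}|a_j|+\frac h{w_n}.$$
*Put $m_0=\sup w_n(|a_n(0)|+\tau_1|a_n'(0)|)$. If $3\chi\Theta\tau_1^2\le1$, then*
$$w_n|a_n|\le2m_0+\tau_1^2h,\qquad w_n|a_n''|\le6\chi\Theta m_0+2h .$$

*Proof.* For bounded weights, two integrations show that $m=\sup_{n,\tau}w_n|a_n|$ satisfies $m\le m_0+\frac12\tau_1^2(3\chi\Theta m+h)$. This gives both bounds. In general, apply this to $\min(w_n,M)$ and let $M\to\infty$. ∎

### One step of the relay

**Lemma 3.** *A solution starting in $\mathcal D$ exists on $[0,L+1]$ and has the following properties there.*

*(a) For $j=0,1$, both $q_j-Q_j$ and $p_j-Q_j'$ are $\tilde O(\mu)$. Every other atom moves by $\tilde O(\sqrt\mu)$.*

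*(b) The values of $f,f',f''$ at $\rho_n$ are $O(\mu)$ for $n\le-2$ and $O(\varepsilon^{1/2})$ for $n=\pm1$. They are $O(\varepsilon)$ for $n\ge2$ and for $-5\le n\le-2$.*

*(c) For $n\ne0,1$, we have $\theta^np_n=\tilde O(\sqrt\mu)$ and $\theta^np_n'=\tilde O(\mu)$.*

*(d) The position $q_1$ crosses $L/2$ exactly once, at a time $T=L+\tilde O(\mu)$, with $p_1(T)=1+\tilde O(\mu)$.*

*Proof.* Suppose that, up to some time, $|q_j-Q_j|\le1$ for $j=0,1$, and that every other atom has moved by at most $1$. The functions $Q_j$ increase, with $Q_0(0)=L/2+O(\varepsilon^{1/2})$ and $Q_1(L+1)\le L/2+2$. Hence $\rho_{\pm1}\le L/2+5$. The compressions $\rho_n$ with $|n|\ge2$ have changed by at most $2$. Thus (2) gives (b).

Since $g=\tilde O(\varepsilon)$, the accelerations of the atoms $n\ne0,1$ are $O(\mu)$. These atoms therefore move by $\tilde O(\sqrt\mu)$. Lemma 1 applies to the pair with $\delta=\tilde O(\mu)$. This proves (a) and strictly improves our supposition, which consequently holds on the whole interval.

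For $n\le-1$, statement (c) follows from the bound on the accelerations. For $n\ge2$ it follows from Lemma 2 with $w_n=\theta^n$, $m_0=\tilde O(\mu)$, $\chi=O(\varepsilon)$ and $h=O(\varepsilon^{1/2})$. Statement (d) follows from (a) and the formula for $Q_1$. ∎

Let $F(S)$ be the state at time $T$, with atom $n$ relabelled $n-1$. It is again a passage state. For two states $S,\tilde S$ write
$$d=p-\tilde p,\qquad Z=\|z-\tilde z\|,$$
and let $d_+,Z_+$ be the same quantities for their images. Put $\lambda=(1+\theta^{-1})/2<1$.

**Lemma 4.** *For $S,\tilde S\in\mathcal D$,*
$$|d_+-d|\le\eta(|d|+Z),\qquad Z_+\le\lambda Z+\eta|d|,\tag{6}$$
$$T-\tilde T=-(L-2)d+O(Z+\eta|d|).\tag{7}$$
*Moreover, on $[0,L+1]$ and for all $n$,*
$$\theta^n\big(|q_n-\tilde q_n|+|p_n-\tilde p_n|\big)=\tilde O(|d|+Z).\tag{8}$$

*Proof.* We differentiate along the segment from $\tilde S$ to $S$, which lies in $\mathcal D$. Normalize the direction $(\delta p,\delta z)$ by $|\delta p|+\|\delta z\|=1$. The variation $\alpha_n$ of $q_n$ has $\alpha_0(0)=0$ and solves
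$$\alpha_n''=f'(\rho_{n-1})(\alpha_{n-1}-\alpha_n)-f'(\rho_n)(\alpha_n-\alpha_{n+1})-g'(q_n)\alpha_n .$$

Compare this with the model system in which $f'(\rho_0)$ is replaced by $\frac14\operatorname{sech}^2((\tau-L/2)/2)$ and every other coefficient by zero. By Lemma 3, the coefficients of the two systems differ by $\tilde O(\mu)$. By (5), the model propagator is $\tilde O(1)$ in the norm $\sup\theta^n(|\alpha_n|+|\alpha_n'|)$. Duhamel's formula shows that the true variation is $\tilde O(1)$ in this norm, which gives (8). It also shows that the true and model variations differ by $\tilde O(\mu)$.

In the model, the atoms $n\ne0,1$ move freely, as does $\alpha_0+\alpha_1$. The difference $\gamma=\alpha_0-\alpha_1$ is a combination of the functions (5) with $s=\tau-L/2$. Evaluating at $s=\pm L/2$ gives
$$\gamma(L)=-\gamma(0)-(L-4)\gamma'(0),\qquad\gamma'(L)=-\gamma'(0),$$
up to $\tilde O(\varepsilon^{1/2})$. Hence at time $T$, up to errors $\tilde O(\mu)\theta^{-n}$ at site $n$,
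$$\begin{aligned}
\alpha_0&=\delta\xi_1+2\,\delta p+(L-2)\,\delta p_1,&\alpha_0'&=\delta p_1,\\
\alpha_1&=(L-2)\,\delta p+2\,\delta p_1,&\alpha_1'&=\delta p,\\
\alpha_n&=\alpha_n(0)+L\,\delta p_n,&\alpha_n'&=\delta p_n\qquad(n\ne0,1).
\end{aligned}$$

The crossing time varies by $\delta T=-\alpha_1(T)/p_1(T)$, which gives (7). This change of time adds $(p_n,p_n')\,\delta T$ to the variation of the image. By Lemma 3, the addition is $\tilde O(\sqrt\mu)\theta^{-n}$ in every component except $q_1$, where it cancels $\alpha_1$.

Recall that $\alpha_n(0)=\delta\xi_n+2\,\delta p$ for $n\le-1$. The terms $2\,\delta p$ therefore cancel in the coordinates $\xi$. Up to an error $\tilde O(\sqrt\mu)$ in norm, the derivative of $F$ leaves $\delta p$ unchanged and acts on $\delta z$ as follows:

- For $n\ne0,1$, it sends $(\delta\xi_n,\delta p_n)$ to $(\delta\xi_n+L\,\delta p_n,\delta p_n)$ at site $n-1$.
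- It sends $(\delta\xi_1,\delta p_1)$ to $(\delta\xi_1+(L-2)\delta p_1,\delta p_1)$ at site $-1$.

This action has norm at most $(1+1/L)/\theta$. Integration along the segment proves (6). ∎

### The exact wave

*Proof of Theorem 1.* Let $\mathcal K$ be the set of data $p$, $(q_j,p_j)_{j\ge1}$ with
$$|p-1|\le\varepsilon^{1/4},\qquad|q_j|,\,|p_j|\le\varepsilon^{j/3}.$$
It is convex and compact in $\ell^\infty$. Complete the data symmetrically by $q_0=L/2$, $q_{-j}=L-q_j$ and $p_{-j}=p_j$. The resulting states lie in $\mathcal D$.

Lemma 1 now applies with $\delta=\tilde O(\varepsilon^{1/3})$. Since $Q_0'-Q_1'=-p\tanh(s/2)$, the difference $p_0-p_1$ can vanish only where $s=\tilde O(\varepsilon^{1/3})$. Its derivative there is close to $-1/2$. It therefore has exactly one zero $\sigma$, which depends continuously on the data, and
$$q_0(\sigma)+q_1(\sigma)=L+2\ln p+\tilde O(\varepsilon^{1/3}).\tag{9}$$

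Apply Lemma 2 to $q_{-j}-L$ and $q_{j+1}$, $j\ge1$, giving both the weight $\varepsilon^{-j/3}$. Here $\chi=O(\varepsilon)$, $\Theta=\varepsilon^{-1/3}$ and $m_0=O(L)$. The forces from the colliding pair give $h=O(\varepsilon^{1/6})$. The accelerations of atoms $-j$ and $j+1$ are therefore $\tilde O(\varepsilon^{1/6+j/3})$. Consequently
$$\begin{aligned}
M_j&:=q_{-j}(\sigma)+q_{j+1}(\sigma)-L=-q_j+\sigma p_j+\tilde O(\varepsilon^{1/6+j/3}),\\
N_j&:=p_{-j}(\sigma)-p_{j+1}(\sigma)=p_j+\tilde O(\varepsilon^{1/6+j/3}),
\end{aligned}$$
where $q_j,p_j$ on the right are the initial data. By these formulas and (9), the continuous map
$$p\mapsto p-\tfrac12\big(q_0(\sigma)+q_1(\sigma)-L\big),\qquad q_j\mapsto q_j+M_j-\sigma N_j,\qquad p_j\mapsto p_j-N_j$$
sends $\mathcal K$ into itself. Schauder's theorem gives a fixed point $S^*$.

For this solution, $q^*_{1-n}=L-q^*_n$ and $p^*_{1-n}=p^*_n$ at time $\sigma$, for all $n$. By uniqueness and (3), the solution has the two symmetries
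$$q^*_n(\tau)=L-q^*_{-n}(-\tau)=L-q^*_{1-n}(2\sigma-\tau).$$
Together they give $q^*_{n+1}(\tau+2\sigma)=q^*_n(\tau)$. Thus it is a travelling wave, and $F(S^*)=S^*$ with $T^*=2\sigma$.

From (9) we obtain $p^*=1+\tilde O(\varepsilon^{1/3})$. Hence $\|z^*\|=\tilde O(\varepsilon^{1/3})$ and $T^*=L+\tilde O(\varepsilon^{1/3})$. The speed is $c_*=Lv_0/T^*$, as claimed. Finally, the estimates above give
$$|q_n^*-L|+|p^*_n|+|(p^*_n)'|=\tilde O(\varepsilon^{|n|/3})\qquad(n\le-1,\ 0\le\tau\le L+1),\tag{10}$$
which proves the exponential decay. ∎

The state $S^*$ is admissible. If $S$ is admissible, comparison with $S^*$ in (6) shows that $F(S)$ again has $\|z\|\le3\mu$. Energy is conserved, so an orbit of $F$ can cease to be admissible only when $p$ falls below $1-\mu$.

### The radiated energy

The drift of $p$ is much smaller than the error term in (6), so we find it from conservation laws. For a passage state of finite energy define
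$$B(S)=\sum_{n\le-5}h_n(S-S^*),\qquad\mathcal E(S)=\mathcal H(S)-B(S),\qquad\Pi(S)=\sum_{n\ge-4}p_n .$$
Here $h_n(S-S^*)$ means $h_n$ evaluated on the differences of positions and velocities. Thus $B$ measures the energy of the wake, and $\mathcal E$ that of the front.

**Lemma 5.** *(a) For admissible $S,\tilde S$,*
$$|\mathcal E(S)-\mathcal E(\tilde S)-d|\le\eta(|d|+Z).$$

*(b) Let $S$ be admissible, take $\tilde S=S^*$, and suppose $Z=O(\eta)|d|$. Put $\beta=p_{-5}(F(S))-p^*_{-5}$. Then $\beta=\tilde O(\eta)|d|$, and*
$$\mathcal E(S)-\mathcal E(F(S))=\tfrac12\beta^2+\big(1+O(1/L)\big)\frac{\varepsilon d^2}C,\tag{11}$$
$$\beta=\Pi(S)-\Pi(F(S))+\tilde O(\varepsilon)|d|.\tag{12}$$

*Proof.* (a) Write
$$\mathcal E=\sum_{n\ge-4}h_n(S)+\sum_{n\le-5}\big[h_n(S)-h_n(S-S^*)\big]$$
and differentiate along the segment in $\mathcal D$. The derivative with respect to $p_0$ is $1+O(\mu)$. The derivatives with respect to $q_n$ and $p_n$ are $\tilde O(\mu)\theta^{-n}$ for $n\ge1$ and $\tilde O(\mu)$ for $-5\le n\le-1$.

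For $n\le-6$ the derivatives are sums of terms such as $p_n^*$, $g(q_n)-g(q_n-q_n^*)$ and $f(\rho_n)-f(\rho_n-\rho_n^*)$. By (2) and (10), these are $\tilde O(\varepsilon^{(|n|-1)/3})$. The variations at site $n$ are $O(\theta^{-n})(|d|+Z)$. Summation proves (a).

(b) The left side of (11) equals $B(F(S))-B(S)$. Let $\alpha_n(\tau)=q_n(\tau)-q_n^*(\tau)$, and let $B(\tau)$ be the sum of the $h_n$, $n\le-5$, evaluated on $(\alpha,\alpha')$. By (7) and (8), both $T-T^*$ and $\theta^n(|\alpha_n|+|\alpha'_n|)$ are $\tilde O(|d|)$.

Since $f(0)=0$, and $f''$ is bounded on the range concerned,
$$f(\rho_n)-f(\rho^*_n)-f(\alpha_n-\alpha_{n+1})=O\big(|\rho_n^*|\,|\alpha_n-\alpha_{n+1}|\big).$$
The analogous estimate holds for $g$. So for $n\le-5$ the functions $\alpha_n$ solve (1) up to an error $\tilde O(\varepsilon^{(|n|-1)/3})\theta^{-n}|d|$. The derivative of $B$ telescopes to
$$B'(\tau)=-f(\alpha_{-5}-\alpha_{-4})\,\alpha_{-5}'+\tilde O(\varepsilon^{4/3})d^2 .$$
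The force in this formula is $\tilde O(\varepsilon)|d|$. Also $\alpha'_{-5}=\tilde O(\eta)|d|$, because this holds initially and $\alpha''_{-5}=\tilde O(\varepsilon)|d|$. Therefore
$$B(T)-B(0)=\tilde O(\varepsilon\eta)d^2 .$$

Now replace the state of $q^*$ at time $T$ by its state at time $T^*$. By (10), this changes $\alpha_n$ and $\alpha_n'$ by $\tilde O(\varepsilon^{|n|/3})|d|$, and hence changes the sum by $\tilde O(\varepsilon^{5/3})d^2$. After relabelling, the result is $B(F(S))$ without its term $n=-5$.

It remains to evaluate that term. By (6), $d_+=d(1+O(\eta))$ and $Z_+=O(\eta)|d|$. Thus $\beta=\tilde O(\eta)|d|$, and the positions of atoms $-5$ and $-6$ in $F(S)-S^*$ are both $2d(1+\tilde O(\eta))$. Their bond contributes $\tilde O(\varepsilon\eta^2)d^2$. Since $G(q)=\varepsilon q^2(1+O(q^2))/(4C)$, the substrate contributes $(1+O(1/L))\varepsilon d^2/C$. The kinetic energy is $\beta^2/2$. This proves (11).

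For (12), sum (1) over $n\ge-4$ and integrate:
$$p_{-5}(F(S))+\Pi(F(S))-\Pi(S)=\int_0^T\Big[f(\rho_{-5})-\sum_{n\ge-4}g(q_n)\Big]d\tau .$$
Subtract the same identity for $S^*$. The integrands are $\tilde O(\varepsilon)$. By Lemma 3(b) and (8), they differ by $\tilde O(\varepsilon)|d|$. Since $T-T^*=\tilde O(|d|)$, equation (12) follows. ∎

### The three regimes

*Proof of Theorem 2.* Say that a pair of states lies *in the cone* if $Z<4|d|$. The sign of the cone is that of $d$. Put $\lambda_1=(1+\lambda)/2$. For a pair of states of $\mathcal D$ in the cone, (6) gives
$$|d_+-d|\le5\eta|d|,\qquad\frac{Z_+}{|d_+|}\le\lambda_1\frac Z{|d|}+2\eta .\tag{13}$$
So the pair remains in the cone with the same sign, and eventually $Z=O(\eta)|d|$ if both orbits remain admissible. Outside the cone, (6) gives $Z_+\le\lambda_1Z$.

Let $S_j=F^j(S_0)$, with $S_0$ admissible, and let $d_j,Z_j$ compare $S_j$ with $S^*$. Outside the cone we have $|d_j|\le Z_j/4\le0.8\mu$, so the next state has $p>1-\mu$. Thus the orbit stays admissible at least until it enters the cone. There are three cases.

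*The orbit never enters the cone.* Then $|d_j|+Z_j\le K\lambda_1^j$. This is regime (II).

*The orbit enters the negative cone.* Suppose it remained admissible. Put $E_j=\mathcal E(S_j)-\mathcal E(S^*)$. Lemma 5 gives $E_j=d_j(1+O(\eta))<0$ and, for large $j$,
$$\frac{\varepsilon}{3C}E_j^2\le E_j-E_{j+1}\le E_j^2 .\tag{14}$$
This forces $E_j\to-\infty$, contradicting $|d_j|\le2\mu$. Hence $p$ falls below $1-\mu$, which is regime (III).

*The orbit enters the positive cone.* From then on $p>p^*>1-\mu$, so the orbit is admissible forever. Now $E_j=d_j(1+O(\eta))>0$, and (14) holds for large $j$. Taking reciprocals shows that $jE_j$ stays between two positive constants. In particular $\Delta_j\le K/j$.

To find the constant in (4), let $\hat d_j,\hat Z_j$ compare $S_{j+1}$ with $S_j$. Lemma 5(a) and (14) give $|\hat d_j|\le Kj^{-2}+2\eta\hat Z_j$. Then (6) gives $\hat Z_{j+1}\le\lambda_1\hat Z_j+Kj^{-2}$. Hence $|\hat d_j|+\hat Z_j\le Kj^{-2}$, and so
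$$|\Pi(S_{j+1})-\Pi(S_j)|\le Kj^{-2}\le\varepsilon d_j$$
for large $j$. By (12), $\beta=\tilde O(\varepsilon)d_j$, which makes $\beta^2$ negligible in (11). We obtain
$$\frac1{E_{j+1}}-\frac1{E_j}=\big(1+O(1/L)\big)\frac\varepsilon C,\qquad\text{and so}\qquad d_j=\big(1+O(1/L)\big)\frac{C}{\varepsilon j}$$
for large $j$. By (7), $T^*/T_j-1=(1+O(1/L))d_j$. This is (4), so the orbit is in regime (I).

We now vary $p=v/v_0$ in $[1-\mu/2,1+\mu/2]$, keeping the other atoms fixed. The initial states are admissible, with $\|z\|\le\mu/2+2|p-1|$. If $|p-1|\ge\mu/3$, they already lie in the cone, with the sign of $p-1$. The values of $p$ whose orbits enter the positive cone, and those whose orbits enter the negative cone, form two disjoint sets. These sets are relatively open, because $F$ is continuous and $p>1-\mu$ up to the step of entry. By connectedness, some $p_c$ with $|p_c-1|<\mu/3$ belongs to neither. Its orbit is in regime (II).

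For $p\ne p_c$, the pair of initial states with velocities $p$ and $p_c$ has $Z=2|d|/\theta$, so it lies in the cone. By (13), while both orbits are admissible, the difference of their passage velocities keeps its sign and has size at least $(1-5\eta)^j|p-p_c|$. Note that $1-5\eta>\lambda_1$.

If $p>p_c$, the orbit therefore stays admissible. Its $d_j$ is eventually positive and decays more slowly than $\lambda_1^j$. It must enter the positive cone, and is in regime (I). If $p<p_c$ and the orbit stayed admissible, the same argument would put it in the negative cone, where it cannot stay admissible. It is therefore in regime (III). ∎

### Launching by a kick

*Proof of Theorem 3.* Denote the state before the kick by a superscript $\circ$, and put $p=v/v_0$ and $D=L+2\ln p$. The hypotheses give
$$p_n^\circ=\tilde O(\varepsilon^{1/2}),\qquad e^{\rho_n^\circ}=\tilde O(1),\qquad\rho^\circ_n\ge-4L .$$
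Put $J=\lceil L^2\rceil$, and for $0\le j\le J+1$ let $\sigma_j$ be the first time at which $\rho_j=L/2$. Call atom $0$ active during the stage $[0,\sigma_0]$, and atoms $j,j+1$ active during the stage $[\sigma_j,\sigma_{j+1}]$. Suppose that, up to some time, the following hold:

- Each stage has lasted at most $6L$, and no active atom has moved backwards by more than $1$.
- An atom $n$ that has never been active is within $1$ of $q_n^\circ$.
- An atom $n$ that is no longer active is within $1$ of $q^\circ_{n+1}+D$.

Then every bond except the one joining the active pair has $e^\rho=\tilde O(\varepsilon^{-1/2})$. For the bond ahead of the active atoms this follows from the definition of the $\sigma_j$. For the bond behind them, when $j\ge1$, we have $\rho_{j-1}\le\rho_j^\circ+D-L/2+3$. Every remaining bond has $e^\rho=\tilde O(1)$. Thus all forces except the one within the active pair are $\tilde O(\varepsilon^{1/2})$.

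The total time is $\tilde O(1)$. Atoms that have never been active therefore have velocity and displacement $\tilde O(\varepsilon^{1/2})$. Atom $0$ reaches $\sigma_0<5L$ with velocity $p+\tilde O(\varepsilon^{1/2})$.

At stage $j$ apply Lemma 1 with origin $q_{j+1}(\sigma_j)$ and incoming velocity $p_j(\sigma_j)$. The same $\delta=\tilde O(\varepsilon^{1/2})$ serves at every stage. The stage ends when $Q_1=L/2-\rho_{j+1}^\circ+O(1)$. This takes less than $6L$, and then $e^{-s}=\tilde O(\varepsilon^{1/2})$. Up to errors $\tilde O(\varepsilon^{1/2})$, atom $j+1$ now has velocity $p_j(\sigma_j)$, and atom $j$ is at rest at $q_{j+1}^\circ+L+2\ln p_j(\sigma_j)$.

These errors add over the $\tilde O(1)$ stages and remain $\tilde O(\varepsilon^{1/2})$. All three suppositions are strictly improved, so they hold up to $\sigma_{J+1}$.

Since $q_{J+1}(\sigma_J)=\tilde O(\varepsilon^{1/2})$, atom $J$ crosses $L/2$ within a time $\tilde O(\varepsilon^{1/2})$ of $\sigma_J$. Its velocity is then $p+\tilde O(\varepsilon^{1/2})$. Relabel this atom as $0$, and estimate $z$ in three ranges of the old index.

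- For $n>J$, use Lemma 2 with $w_n=\theta^{n-J}$, $\chi=\tilde O(\varepsilon)$, $h=\tilde O(\varepsilon^{1/2})$ and $m_0=\tilde O(\theta^{b^2-J})$. The contribution is $\tilde O(\varepsilon^{1/2})$.
- For $J/2\le n<J$, we have $|q^\circ_{n+1}|\le\varepsilon$. The coordinate $\xi$ is $2\ln p-2(p-1)+\tilde O(\varepsilon^{1/2})$, and the velocity is $\tilde O(\varepsilon^{1/2})$.
- For $n<J/2$, the coordinates are $\tilde O(1)$ and the weight is at most $\theta^{-J/2}\le\varepsilon$.

Hence $\|z\|\le2(p-1)^2+\tilde O(\varepsilon^{1/2})$, while $\mathcal H=p^2/2+\tilde O(\varepsilon)$. The state is admissible. Since $|p-1|\ge\varepsilon^{1/5}$ and $|p^*-1|+\|z^*\|=\tilde O(\varepsilon^{1/3})$, it lies in the cone, with the sign of $p-1$. The three cases in the proof of Theorem 2 complete the argument. ∎

To apply this theorem to an interstitial at rest, consider a nonincreasing equilibrium joining $1$ to $0$ with energy $O(b)$. The interstitial of least energy among monotone configurations is of this kind. It is the heteroclinic minimizer of Aubry–Mather theory [14], which applies because $W''\ge C$ on compressed bonds. Its energy is at most that of a linear ramp over $\lceil b\rceil$ bonds, which is $O(b)$.

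Only $O(b)$ of its atoms have $u_n\in[1/4,3/4]$. If $u_n\le1/4$, force balance with $r=u_{n-1}-u_n$ gives
$$Cre^{2br}\ge-W'(1-r)\ge V'(u_n)\ge2u_n/\pi .$$
Hence $r\ge\min\{1/(2b),\,u_n/(5C)\}$. Beyond the core, the displacement therefore decreases at each site either by $1/(2b)$ or by a factor $1+1/(5C)$. The first alternative can occur at most $b/2$ times. Theorem 3 thus applies, with $\theta=1+1/(5C)$, to a kick on any atom with displacement at most $3/4$.

### Comparison with vacancies

Braun [7] noted, within a variational approximation, that only compressions can be supersonic. For monotone waves this has a short proof, valid for all $b,C>0$.

**Proposition 4.** *If $u_n=\Psi(n-ct)$ is a solution with $\Psi$ nondecreasing from $0$ to $1$ and $c\ne0$, then $c^2<C$.*

*Proof.* Translate so that $\Psi(0)=1/2$. Put
$$r(s)=\Psi(s+\tfrac12)-\Psi(s-\tfrac12),\qquad A(s)=\int_{s-1/2}^{s+1/2}W'(1+r(s'))\,ds' .$$
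Since $0\le W'(1+r)\le Cr$ and $\int r=1$, we have $\int A\le C$. The equation of motion says that the integrable function $Y=c^2\Psi'-A$ satisfies $Y'=-V'(\Psi)$. Thus $Y$ is nonincreasing for $s<0$ and nondecreasing for $s>0$, and it is not constant. It follows that $Y\le0$ and $\int Y<0$. Hence $c^2<\int A\le C$. ∎

## 4. Conclusions

We have proved that an interstitial can travel forever in the undriven FK–Morse chain, and that this behaviour persists under perturbations of the initial state. For a stiff core there are three regimes near the launch velocity $v_0$. Above a sharp threshold, the defect leaves its excess energy in its wake and approaches an exact wave whose speed $c_*$ does not depend on the excitation. By (4), its lead over uniform motion is
$$n-c_*t_n=\big(1+O(1/b)\big)\,Ce^{2b}\ln n$$
for large $n$. At the threshold the approach is exponential, and below it the defect slows down. The speed $c_*$ exceeds that of any monotone travelling vacancy by a factor that grows exponentially with $b$.

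These results turn the hard-core mechanism of [1], and the velocity selection observed in [8], into theorems for the stiff Morse chain. They are asymptotic: we have not computed $b_0$ or $k$, and the launch window has relative width $(2b)^{-k}$. The convergence is measured in the frame of the defect and says nothing about the decay of the wake. Whether the subsonic mode of [1] also lasts forever is not decided here.
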